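\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\setlist[enumerate]{label=(\roman*)}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}

\title{For codes, the inertia bound is no better than packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest size of a code with given length and minimum distance is the independence number of a graph, so it can be estimated with Cvetkovi\'c's inertia bound. This bound depends on a choice of edge weights. In some association schemes a good choice beats Delsarte's linear programming bound by a wide margin, and it is natural to hope for the same in the Hamming scheme.

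We show that this does not happen. For every fixed alphabet and every distance, we determine the optimal inertia bound, over all Hermitian weights, up to a factor polynomial in the length: it agrees with the elementary code--anticode bound. In particular, no choice of weights improves the exponent of the sphere-packing bound for binary codes. The same method gives a lower bound of order $\Delta/\lambda$ for the inertia bound of the complement of a $\Delta$-regular graph with nontrivial eigenvalues in $[-\lambda,\lambda]$. This is the optimal order, and improves the bound of order $(\Delta/\lambda)^{1/3}$ due to Tang, Zhang and Elphick.
\end{abstract}

\section{Introduction}

A central problem of coding theory is to estimate $A_q(n,d)$, the largest number of words in $\Z_q^n$ with pairwise Hamming distance at least $d$. This is the independence number of the graph $G_q(n,d)$ on $\Z_q^n$ in which two distinct words are adjacent when their distance is less than $d$.

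The oldest upper bounds come from packing. An \emph{anticode of diameter $k$} is a set of words with pairwise distance at most $k$, and we write $D_q(n,k)$ for the largest size of such a set. If we translate an anticode of diameter $d-1$ by the words of a code of distance $d$, the translates are disjoint. This proves the following.

\begin{theorem}[Code--anticode bound \cite{Del73}]\label{thm:anticode}
We have $A_q(n,d)\le q^n/D_q(n,d-1)$.
\end{theorem}

Using a ball as the anticode gives the \emph{sphere-packing bound}. Much stronger estimates come from Delsarte's linear programming bound \cite{Del73,MRRW77}, which is a refinement of Hoffman's ratio bound for independent sets.

This paper is about the other classical spectral bound on the independence number $\alpha(G)$. A \emph{weighting} of a graph $G$ is a Hermitian matrix $A$, indexed by the vertices, such that $A_{uv}=0$ unless $uv$ is an edge. In particular its diagonal is zero. Let $\nu_{\ge0}(A)$ and $\nu_{>0}(A)$ count the non-negative and the positive eigenvalues of $A$, and put
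\[
\iota(G)=\min\{\nu_{\ge 0}(A): A \text{ is a weighting of } G\}.
\]

\begin{theorem}[Inertia bound \cite{Cve71,CF92}]\label{thm:inertia}
Every graph $G$ satisfies $\alpha(G)\le\iota(G)$.
\end{theorem}

There are good reasons to try this bound on codes. Huang, Klurman and Pohoata \cite{HKP20} used it to reprove Kleitman's exact formula for $D_2(n,k)$, so it is sharp for the complementary problem on the same space. Ihringer \cite{Ihr23} found graphs from an association scheme for which it beats Delsarte's bound by a power of the number of vertices. Abiad, Coutinho and Fiol \cite{ACF19} developed a version for powers of graphs, in which the weighting is a polynomial in the adjacency matrix, and this version has since been applied to codes in a variety of metrics \cite{APR}. These developments lead to the following question. (We have not seen it printed in this form. It is a special case of the problem, left open by Abiad, Van de Berg and Mattheus \cite{AVM26}, of understanding when the inertia bound performs well.)

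\begin{question}\label{qu:main}
How small is $\iota(G_q(n,d))$? Can some weighting match or beat the asymptotic bounds on codes that come from linear programming?
\end{question}

Delsarte's bound is the value of a convex problem, so its optimal solution may be averaged over the symmetries of the Hamming space. Nothing of the kind is available for $\iota$, since averaging weightings can increase the number of non-negative eigenvalues. An answer to Question~\ref{qu:main} must therefore deal with weightings that have no symmetry at all.

Several results do control all weightings of a graph at once. Sinkovic \cite{Sin18} gave the first graph for which no real weighting attains $\alpha(G)$. Kwan and Wigderson \cite{KW24} proved that $\iota(G)$ is linear in the number of vertices when $G$ has no $4$-cycle. Tang, Zhang and Elphick \cite{TZE25} bounded $\iota(G)$ from below when the complement of $G$ contains a good expander. Recently, Chen and Zhang \cite{CZ26} found the order of $\iota$ for a uniformly random graph, and Abiad, Van de Berg and Mattheus \cite{AVM26} showed that it can be far from tight for powers of graphs. None of these results determines the exponent of $\iota(G_q(n,d))$.

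Our main theorem does so for all parameters. Let
\[
H_q(x)=x\log_q(q-1)-x\log_q x-(1-x)\log_q(1-x)
\]
be the $q$-ary entropy function, and define
\[
L_q(n,d)=
\begin{cases}
q^{\,n\left(1-H_q\left(\frac{d-1}{2n}\right)\right)} & \text{if } d-1\le 2n/q,\\[2pt]
(q-1)^{n-d+1} & \text{if } d-1> 2n/q.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $q\ge2$ and $2\le d\le n$, and write $D=D_q(n,d-1)$. Then
\[
\frac{1}{4qn^{3/2}}\cdot\frac{q^n}{D}\;\le\;\frac12L_q(n,d)\;\le\;\iota(G_q(n,d))\;\le\;(1+n\ln q)\cdot\frac{q^n}{D}.
\]
\end{theorem}

Thus, for fixed $q$, Theorem~\ref{thm:inertia} with the best possible weights is equivalent to Theorem~\ref{thm:anticode} up to a polynomial factor. If $d/n\to\delta\in(0,1)$, then
\[
\frac1n\log_q\iota(G_q(n,d))\longrightarrow
\begin{cases}
1-H_q(\delta/2)&\text{if }\delta\le 2/q,\\
(1-\delta)\log_q(q-1)&\text{if }\delta\ge 2/q.
\end{cases}
\]
For binary codes the limit is $1-H_2(\delta/2)$, the exponent of the sphere-packing bound. For every $\delta\in(0,\frac12)$ this is strictly larger than the Elias--Bassalygo exponent $1-H_2\bigl(\frac12(1-\sqrt{1-2\delta})\bigr)$, and the linear programming bounds are stronger still \cite[Chapter~17]{MS77}. For $\delta\in(\frac12,1)$, binary codes have bounded size by Plotkin's bound, while every weighting gives an exponentially large estimate. So the second part of Question~\ref{qu:main} has a negative answer for binary codes at every relative distance.

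The main step of the proof (Lemma~\ref{lem:kernels}) applies to every regular graph, and it also yields a general eigenvalue bound.

\begin{theorem}\label{thm:expander}
Let $G$ be a graph on $N$ vertices. Let $\Gamma$ be a $\Delta$-regular spanning subgraph of the complement of $G$, neither empty nor complete, with eigenvalues $\Delta=\lambda_1\ge\dots\ge\lambda_N$. Then
\[
\iota(G)\ge\frac{\Delta-\lambda_N}{\lambda_2-\lambda_N}.
\]
\end{theorem}

If $|\lambda_2|,|\lambda_N|\le\lambda$, this gives $\iota(G)\ge\frac{\Delta+\lambda}{2\lambda}$. Tang, Zhang and Elphick \cite{TZE25} obtained $\bigl(\frac{\Delta+\lambda}{8\lambda}\bigr)^{1/3}$ in this situation, assuming also that $\Delta<N/2-1$. For the Paley graph of order $p$ our bound is $(\sqrt p+1)/2$. Hence the inertia bound cannot give an estimate of the form $o(\sqrt p)$ for the independence number of Paley graphs.

We now describe the proof of Theorem~\ref{thm:main}. Kwan and Wigderson \cite{KW24} bound $\nu_{\ge0}(A)$ by rescaling the rows and columns of $A$, which preserves the inertia, and then estimating moments of the spectrum. We use this strategy with a different scaling. Instead of equalizing the lengths of the rows, we equalize the diagonal entries of the matrix absolute value. The positive and negative parts of the scaled matrix are then Gram matrices of unit vectors, and they agree on all non-adjacent pairs. Taking entrywise products turns an upper bound on the rank of the positive part into a list of \emph{convex} conditions on two positive semidefinite matrices. These conditions can be averaged over translations. What remains is a question about polynomials that are bounded on the unit circle and have a zero of high order, which we answer with the maximum principle.

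Section~\ref{sec:prelim} contains three auxiliary lemmas, Section~\ref{sec:proof} the proofs of both theorems, and Section~\ref{sec:conclusion} some open problems.

\begin{remark}
Theorem~\ref{thm:expander} is an equality when $G$ is a disjoint union of cliques of equal size and $\Gamma$ is its complement. It is within a factor $2$ of the truth for Paley graphs of square order $p$, which have independence number $\sqrt p$ and can be partitioned into $\sqrt p$ cliques. It also gives a quickly verified graph with $\alpha<\iota$: the Gewirtz graph is triangle-free with eigenvalues $10$, $2$ and $-4$, so its complement has $\alpha=2$ and $\iota\ge 14/6$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Balancing a Hermitian matrix}

Every Hermitian matrix can be written uniquely as $B=B_+-B_-$, where $B_+$ and $B_-$ are positive semidefinite and $B_+B_-=0$. We write $|B|=B_++B_-$, so that $\|B\|_1=\tr|B|$ is the trace norm. Sylvester's law of inertia \cite[Theorem~4.5.8]{HJ13} says that $B$ and $ZBZ^*$ have the same numbers of positive, negative and zero eigenvalues whenever $Z$ is invertible.

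The next lemma takes the place of the doubly stochastic scaling in \cite{KW24}. Minimizing a norm over the closure of an orbit is a standard way to find such normal forms, and Forster \cite{For02} used a related normalization to prove lower bounds on rank.

\begin{lemma}\label{lem:balance}
Let $A$ be an $N\times N$ Hermitian matrix, and suppose that there is a permutation $\pi$ with $A_{u\pi(u)}\ne0$ for all $u$. Then there is a Hermitian matrix $B$ such that
\begin{enumerate}
\item $B_{uv}=0$ whenever $A_{uv}=0$;
\item $\nu_{>0}(B)\le\nu_{>0}(A)$;
\item every diagonal entry of $|B|$ equals $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a diagonal matrix $T$ \emph{admissible} if its diagonal entries are positive and $\det T=1$. Let $\mathcal O$ be the closure of $\{TAT: T\text{ admissible}\}$. Every $B\in\mathcal O$ satisfies (i). It also satisfies (ii), by Sylvester's law and because having at most a given number of positive eigenvalues is a closed condition.

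Each $B\in\mathcal O$ has $\prod_uB_{u\pi(u)}=\prod_uA_{u\pi(u)}\neq0$, so no column of $B$ is zero. It follows that $|B|_{uu}>0$ for all $u$. Indeed, if $|B|_{uu}=0$, then the $u$th standard basis vector lies in the kernel of $|B|$, which is the kernel of $B$.

Since $\mathcal O$ is closed, the trace norm attains its minimum on $\mathcal O$ at some $B$. Let $g$ be the geometric mean of the numbers $|B|_{uu}$, and let $T$ be the admissible matrix with $T_{uu}^2=g/|B|_{uu}$. Then $TBT\in\mathcal O$, so
\[
\sum_u|B|_{uu}=\|B\|_1\le\|TBT\|_1\le\tr(TB_+T)+\tr(TB_-T)=\sum_uT_{uu}^2|B|_{uu}=Ng.
\]
The arithmetic mean of the numbers $|B|_{uu}$ is therefore at most their geometric mean, so they are all equal. Multiplying $B$ by a positive constant gives (iii).
\end{proof}

\subsection{Polynomials with a zero of high order}

Bounds for polynomials with a prescribed multiple zero are a classical subject, and the maximum principle is one of its usual tools (see for instance \cite{BEK99}). We need the following explicit version.

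\begin{lemma}\label{lem:poly}
Let $q\ge2$ and $0\le k\le n$. Let $F$ be a complex polynomial of degree at most $n$ that is divisible by $(1+(q-1)w)^{n-k}$ and satisfies $|F(w)|\le1$ whenever $|w|=1$. Then, for every $0<\rho\le\frac1{q-1}$,
\[
|F(0)|\le\frac{(1+(q-1)\rho^2)^n}{q^n\rho^k}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $\rho<\frac1{q-1}$. Put $\sigma=1+(q-1)\rho^2$ and $b=q\rho/\sigma$. Then
\[
1-b=\frac{(1-\rho)(1-(q-1)\rho)}{\sigma},\qquad b-\rho=\frac{(q-1)\rho(1-\rho^2)}{\sigma},\qquad 1-b\rho=\frac{1-\rho^2}{\sigma}.
\]
In particular $0<\rho<b<1$. The function $\beta(z)=(z-b)/(1-bz)$ is holomorphic near the closed unit disc, has modulus $1$ on the unit circle, and satisfies $\beta(0)=-b$ and $\beta(\rho)=-(q-1)\rho$.

Write $F(w)=\sum_{j=0}^nF_jw^j$ and set
\[
\Phi(z)=\sum_{j=0}^nF_jz^j\beta(z)^{n-j}=\beta(z)^nF\left(\frac z{\beta(z)}\right).
\]
The first expression shows that $\Phi$ is holomorphic near the closed disc, with $|\Phi(0)|=b^n|F(0)|$. The second shows that $|\Phi|\le1$ on the unit circle. It also shows that $\Phi$ vanishes to order at least $n-k$ at $z=\rho$, because $\rho/\beta(\rho)=-1/(q-1)$.

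Apply the maximum principle to $\Phi(z)\bigl(\frac{1-\rho z}{z-\rho}\bigr)^{n-k}$. This gives $|\Phi(0)|\le\rho^{n-k}$, and so $|F(0)|\le\rho^{n-k}b^{-n}$, as claimed.
\end{proof}

\subsection{Large anticodes}

The estimate in Lemma~\ref{lem:poly} matches the density of a largest anticode up to a polynomial factor. The anticodes below belong to the family that Ahlswede and Khachatrian \cite{AK98} proved to contain an optimal one, but we only need to estimate their sizes.

\begin{lemma}\label{lem:anticode}
Let $q\ge2$ and $1\le k<n$. There is $\rho$ with $0<\rho\le\frac1{q-1}$ such that
\[
\frac{(1+(q-1)\rho^2)^n}{\rho^k}\le 2qn^{3/2}D_q(n,k).
\]
\end{lemma}

\begin{proof}
Let $t=\lfloor k/2\rfloor$ and $D=D_q(n,k)$.

Suppose first that $qt\le n$. Define $\rho$ by
\[
(q-1)\rho^2=\theta:=\min\left\{\frac{t+1}{n-t},\,\frac1{q-1}\right\}.
\]
Then $\rho\le\frac1{q-1}$ and $\rho^{-2}\le(q-1)\max\{n,q-1\}\le q^2n$. Since $qt\le n$, we have $\frac t{n-t+1}\le\theta\le\frac{t+1}{n-t}$, so the term with $j=t$ is a largest term of $\sum_j\binom nj\theta^j$. A ball of radius $t$ is an anticode of diameter $k$, so $D\ge\binom nt(q-1)^t$. Hence
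\[
(1+\theta)^n\le(n+1)\binom nt(q-1)^t\rho^{2t}\le(n+1)D\rho^{2t}.
\]
The claim follows, because $\rho^{2t-k}\le\rho^{-1}\le q\sqrt n$ and $n+1\le 2n$.

Now suppose that $qt>n$, which forces $q\ge3$. Put $m=n-k$, $r=\lfloor m/(q-2)\rfloor$ and $s=m+2r$. As $(q-2)t>n-2t\ge m$, we have $r<t$ and therefore $s\le n$. The words with at most $r$ non-zero entries among their first $s$ coordinates have pairwise distance at most $2r+n-s=k$. Using $s-r=m+r$, we get
\[
D\ge q^{n-s}\binom sr(q-1)^r=\frac{q^n}{(q-1)^m}\cdot\binom sr\frac{(q-1)^{s-r}}{q^s}.
\]
The last factor is the probability that a binomial variable with parameters $s$ and $1/q$ equals $r$. We have $qr\le s\le qr+q-3$, so $r=\lfloor(s+1)/q\rfloor$ is a mode of this variable, and the probability is at least $1/(n+1)$. With $\rho=\frac1{q-1}$ we obtain
\[
\frac{(1+(q-1)\rho^2)^n}{\rho^k}=\frac{q^n}{(q-1)^m}\le(n+1)D.\qedhere
\]
\end{proof}

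\section{Proofs of Theorems \ref{thm:main} and \ref{thm:expander}}\label{sec:proof}

We first replace a weighting with few non-negative eigenvalues by an object that can be averaged.

\begin{lemma}\label{lem:kernels}
Let $G$ be a regular graph on $N$ vertices with at least one edge. There are positive semidefinite Hermitian matrices $X$ and $Y$, indexed by the vertices, such that
\begin{enumerate}
\item $X_{uu}=Y_{uu}=1$ for every vertex $u$;
\item $X_{uv}=Y_{uv}$ whenever $uv$ is not an edge;
\item $\sum_{u,v}X_{uv}\ge N^2/\iota(G)$ and $\sum_{u,v}Y_{uv}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a weighting $A$ with $\nu_{\ge0}(A)=\iota(G)$. Negative eigenvalues stay negative under small perturbations, so, as in \cite{TZE25}, we may assume that $A_{uv}\ne0$ for every edge $uv$. The bipartite double cover of $G$ is regular of positive degree, so it has a perfect matching. This gives a permutation $\pi$ with $A_{u\pi(u)}\ne0$ for all $u$.

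Let $B$ be the matrix given by Lemma~\ref{lem:balance}, and write $P=B_+$ and $Q=B_-$. Then $P$ has rank at most $\iota(G)$. Since $B=P-Q$ is a weighting of $G$, we have $P_{uv}=Q_{uv}$ whenever $uv$ is not an edge. This includes the case $u=v$, where $P_{uu}+Q_{uu}=2$ gives $P_{uu}=Q_{uu}=1$.

Define
\[
X_{uv}=P_{uv}\overline{P_{uv}},\qquad Y_{uv}=P_{uv}\overline{Q_{uv}}.
\]
The complex conjugate of a positive semidefinite matrix is positive semidefinite, so $X$ and $Y$ are positive semidefinite by the Schur product theorem. Properties (i) and (ii) follow from the previous paragraph. For (iii), the Cauchy--Schwarz inequality applied to the non-zero eigenvalues of $P$ gives
\[
\sum_{u,v}X_{uv}=\tr(P^2)\ge\frac{(\tr P)^2}{\operatorname{rank}P}\ge\frac{N^2}{\iota(G)},
\]
while $\sum_{u,v}Y_{uv}=\tr(PQ)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $G=G_q(n,d)$, $N=q^n$ and $k=d-1$, and let $|x|$ be the number of non-zero entries of a word $x$. We first note that
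\begin{equation}\label{eq:L}
L_q(n,d)=\max_{0<\rho\le1/(q-1)}\frac{N\rho^k}{(1+(q-1)\rho^2)^n}.
\end{equation}
Indeed, the function on the right increases until $(q-1)\rho^2=k/(2n-k)$ and decreases afterwards. This point lies in the allowed range exactly when $k\le2n/q$, and the value there is $Nq^{-nH_q(k/2n)}$. Otherwise the maximum is at $\rho=1/(q-1)$, where the value is $(q-1)^{n-k}$. The first inequality of the theorem now follows from \eqref{eq:L} and Lemma~\ref{lem:anticode}.

For the second inequality, let $X$ and $Y$ be given by Lemma~\ref{lem:kernels}, and define $h\colon\Z_q^n\to\mathbb C$ by
\[
h(x)=\frac1N\sum_{u\in\Z_q^n}(X-Y)_{u,u+x}.
\]
By property (ii), $h(x)=0$ whenever $|x|>k$. Let $\omega=e^{2\pi i/q}$ and $\widehat h(y)=\sum_xh(x)\omega^{x\cdot y}$. The vectors $e_y=(\omega^{u\cdot y}/\sqrt N)_u$, for $y\in\Z_q^n$, form an orthonormal basis, and $\widehat h(y)=e_y^*Xe_y-e_y^*Ye_y$. Since $X$ and $Y$ are positive semidefinite, properties (i) and (iii) give
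\begin{equation}\label{eq:fourier}
\sum_y|\widehat h(y)|\le\tr X+\tr Y=2N\qquad\text{and}\qquad\widehat h(0)\ge\frac N{\iota(G)}.
\end{equation}

Now consider the polynomial
\[
F(w)=\frac1{2N}\sum_y\widehat h(y)w^{|y|}.
\]
It has degree at most $n$. By \eqref{eq:fourier}, it has modulus at most $1$ on the unit circle, and $F(0)\ge1/(2\iota(G))$. Summing over $y$ one coordinate at a time, as in the MacWilliams identity \cite{MS77}, we find that
\[
F(w)=\frac1{2N}\sum_xh(x)\prod_{j=1}^n\Bigl(1+w\sum_{a=1}^{q-1}\omega^{ax_j}\Bigr)=\frac1{2N}\sum_xh(x)(1+(q-1)w)^{n-|x|}(1-w)^{|x|}.
\]
Only words with $|x|\le k$ contribute, so $F$ is divisible by $(1+(q-1)w)^{n-k}$. Lemma~\ref{lem:poly} and \eqref{eq:L} give $F(0)\le1/L_q(n,d)$. Hence $\iota(G)\ge L_q(n,d)/2$.

For the last inequality we use an observation of Alon, recorded in \cite{KW24}: if the vertices of $G$ can be partitioned into $s$ cliques, then $\iota(G)\le s$. To see this, give weight $1$ to the edges inside these cliques and weight $0$ to all other edges; each clique then contributes exactly one non-negative eigenvalue.

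Let $K$ be an anticode of diameter $k$ and size $D$, so that every translate of $K$ is a clique of $G$. Choose $s=\lceil(N/D)\ln N\rceil$ translates independently and uniformly at random. The expected number of uncovered words is
\[
N(1-D/N)^s<Ne^{-sD/N}\le1,
\]
so some choice covers $\Z_q^n$. Shrinking the translates gives a partition into at most $s\le(1+n\ln q)N/D$ cliques, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
Adding edges to $G$ cannot increase $\iota(G)$, so we may assume that $G$ is the complement of $\Gamma$. Then $G$ is regular and has an edge, and Lemma~\ref{lem:kernels} provides matrices $X$ and $Y$. Let $M$ be the adjacency matrix of $\Gamma$ and let $J$ be the all-ones matrix. By considering the all-ones vector and its orthogonal complement, we see that
\[
\lambda_NI+\frac{\Delta-\lambda_N}NJ\;\preceq\;M\;\preceq\;\lambda_2I+\frac{\Delta-\lambda_2}NJ
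\]
in the positive semidefinite order. Property (ii) gives $\tr(MX)=\tr(MY)$. Combining this with (i) and (iii), we obtain
\[
\lambda_NN+\frac{(\Delta-\lambda_N)N}{\iota(G)}\le\tr(MX)=\tr(MY)\le\lambda_2N.
\]
As $\Gamma$ is neither empty nor complete, we have $\lambda_2>\lambda_N$, and the theorem follows by rearranging.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} settles the exponent of the inertia bound for codes, but it leaves a polynomial factor undetermined. In particular, it does not exclude small improvements on the code--anticode bound for specific parameters.

\begin{question}
Is there a constant $c_q>0$ such that $\iota(G_q(n,d))\ge c_q\,q^n/D_q(n,d-1)$ for all $n$ and $d$?
\end{question}

Lemma~\ref{lem:kernels} applies equally to constant-weight codes and to codes in the rank metric, and the averaging step works in any association scheme. What is missing in those settings is an analogue of Lemma~\ref{lem:poly}. It would be interesting to know for which distance-regular graphs the inertia bound for codes reduces to packing.

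For Paley graphs, Theorem~\ref{thm:expander} uses only the eigenvalues, so the example of square orders shows that it cannot go beyond $\sqrt p$. For prime orders we expect these graphs to behave like random graphs, for which $\iota$ has order $N/\log N$ \cite{CZ26}.

\begin{conjecture}
If $G$ is the Paley graph of prime order $p$, then $\iota(G)=p^{1-o(1)}$.
\end{conjecture}

\end{document}
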